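\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Uniqueness of Boundary Blow-up Solutions]
{A Short Proof of Uniqueness of Boundary Blow-up Solutions for
Elliptic Equations with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong, Kim, and Safonov that
$Lu=u_+^p$, $p>1$, has at most one boundary blow-up solution in a
bounded domain with the uniform exterior ball condition. Here $L$ is a
uniformly elliptic operator with measurable coefficients. The same
proof applies to $Lu=e^{au}$ and removes their assumption that the
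domain is convex in that case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:I}

Throughout, $\Omega\subset\Real^n$, $n\ge2$, is a bounded domain and
$d(x):=\dist(x,\partial\Omega)$. With summation over repeated indices,
let
\[
L=a^{ij}(x)D_{ij}+b^i(x)D_i-c(x).
\]
The coefficients are only measurable, and for some positive constants
$\lambda,\Lambda,K$,
\[
a^{ij}=a^{ji},\quad
\lambda|\xi|^2\le a^{ij}\xi_i\xi_j\le\Lambda|\xi|^2\ \ (\xi\in\Real^n),
\quad |b|^2\le K,\quad 0\le c\le K .
\]
We are concerned with uniqueness for the problem
\begin{gather}
Lu=f(u)\quad\text{in }\Omega,\label{eq}\\
u(x)\to+\infty\quad\text{as }d(x)\to0,\label{blow}
\end{gather}
chiefly when $f(t)=t_+^p$ with $p>1$ or $f(t)=e^{at}$ with $a>0$.

For $L=\Delta$, the basic upper bound and existence results are due to
Keller (1957) and Osserman (1957). Uniqueness was derived from boundary
asymptotics by Bandle and Marcus (1992) in smooth domains, and was
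extended to non-smooth domains by Marcus and V\'eron (1997, 2004) and
V\'eron (2001). For later work, see Lieberman (2008),
Garc\'ia-Meli\'an (2009), L\'opez-G\'omez, Maire, and V\'eron (2020),
and Kim (2026).

Dong, Kim, and Safonov (2008), cited below as DKS, allowed measurable
coefficients. They proved uniqueness for $f(t)=t_+^p$ under the uniform
exterior ball condition, and for $f(t)=e^{at}$ in convex domains. For
each nonlinearity they determine the order of blow-up of $f(u)$. Then,
using the maximum principle in a sequence of small balls, they find
points along which the ratio or the difference of two distinct
solutions would be unbounded.

Our starting point is an older idea of Marcus and V\'eron (1998),
developed in V\'eron (2001) and Marcus and V\'eron (2004); see also
Section~3 of Al~Sayed and V\'eron (2008). If $u\le v$ are comparable
solutions and $f$ is convex, then $u+\delta(u-v)$ is a supersolution
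for $\delta>0$. Those authors place a blow-up subsolution below it,
solve the equation between the two, and repeat with the new solution.
This requires an existence theory, which in general is not available
for strong solutions when the coefficients are measurable.

We observe that there is no need to solve anything. Barriers give a
lower bound for \emph{all blow-up supersolutions} at once, and this
bound makes their class invariant under the affine map
$w\mapsto w+\delta(w-v)$. Uniqueness then follows from a few lines of
algebra (Theorem~\ref{thm:tool}), which take the place of both
iteration arguments in DKS. The analysis that remains consists of two
standard barriers, which are powers of a quadratic function. No
blow-up rate has to be computed, and powers and exponentials are
handled together.

Section~\ref{sec:P} contains the preliminaries and Section~\ref{sec:M}
the statements. The main result, Theorem~\ref{thm:main}, is proved in
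Section~\ref{sec:proof}. Section~\ref{sec:other}, which is not needed
for it, recovers the remaining uniqueness theorems of DKS.

\section{Preliminaries}\label{sec:P}

\begin{definition}
As in DKS, the \emph{uniform exterior ball condition} means that there
are $\delta_1\in(0,1)$ and $r_1>0$ such that
$B_r(z)\setminus\overline\Omega$ contains a ball of radius $\delta_1r$
whenever $z\in\partial\Omega$ and $0<r<r_1$.
\end{definition}

Convex domains satisfy this condition with $\delta_1=1/2$.

\begin{definition}
Let $G\subset\Omega$ be open. A function $u\in W^{2,n}_{loc}(G)$ is a
\emph{subsolution} in $G$ if $Lu\ge f(u)$ a.e., a \emph{supersolution}
if $Lu\le f(u)$ a.e., and a \emph{solution} if it is both. When $G$ is
not mentioned, $G=\Omega$. A supersolution satisfying \eqref{blow} is
called \emph{large}.
\end{definition}

Since $C^2(G)\subset W^{2,n}_{loc}(G)\subset C(G)$, classical solutions
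are included. The only result on elliptic equations that we quote is
the Aleksandrov maximum principle (Gilbarg and Trudinger, 1983,
Theorem~9.1): if $u\in W^{2,n}_{loc}(G)\cap C(\overline G)$, $Lu\ge0$
a.e.\ in $G$, and $u\le0$ on $\partial G$, then $u\le0$ in $G$.

\begin{lemma}\label{lem:comp}
Let $f$ be nondecreasing. If $v$ is a subsolution and $w$ a
supersolution in $G$, and $\limsup_{x\to\partial G}(v-w)\le0$, then
$v\le w$ in $G$. In particular, a bounded subsolution in $\Omega$ lies
below every large supersolution.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the open set $\{v-w>\varepsilon\}$ has compact
closure in $G$. On this set
$L(v-w-\varepsilon)\ge f(v)-f(w)+c\varepsilon\ge0$, so it is empty by
the maximum principle.
\end{proof}

\begin{lemma}\label{lem:eta}
Let $y\in\Real^n$, $0<r\le3\diam\Omega$, and
$\eta(x):=1-|x-y|^2/r^2$. For every $m\in\Real$,
\[
L\eta^m=r^{-2}\eta^{m-2}\big(m(m-1)Q+E\big)
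\quad\text{in }\Omega\cap B_r(y),
\]
where $4\lambda|x-y|^2/r^2\le Q\le4\Lambda$, $\ |E|\le N_0(|m|+1)$, and
$N_0$ depends only on $n,\Lambda,K$, and $\diam\Omega$.
\end{lemma}

\begin{proof}
The chain rule gives the identity with
\[
Q=4r^{-2}a^{ij}(x-y)_i(x-y)_j,\qquad
E=-2m\eta\,\big(a^{ii}+b^i(x-y)_i\big)-cr^2\eta^2 .\qedhere
\]
\end{proof}

\section{Main results}\label{sec:M}

We assume from now on that $f:\Real\to[0,\infty)$ is convex and
nondecreasing, and that for some $p>1$ and $t_0\ge0$,
\begin{equation}\label{growth}
f(st)\ge s^pf(t)\quad\text{for all } s\ge1,\ t\ge t_0 .
\end{equation}
For $f(t)=t_+^p$ one takes $t_0=0$. For $f(t)=e^{at}$ one takes $p=2$
and $t_0=2/a$, because $e^{2(s-1)}\ge s^2$. We put $\gamma:=2/(p-1)$,
so that $\gamma+2=\gamma p$.

\begin{theorem}\label{thm:main}
Let $\Omega$ satisfy the uniform exterior ball condition. Then
$v\le w$ in $\Omega$ for every subsolution $v$ and every large
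supersolution $w$. In particular, the problem \eqref{eq}, \eqref{blow}
has at most one solution in $C^2(\Omega)$ or $W^{2,n}_{loc}(\Omega)$.
\end{theorem}

This contains Theorems~3.1 and~3.2 of DKS (see Remark~\ref{rem:W22} on
the function space in the latter). The next two statements contain
their Theorems~3.4 and~3.5(i), and their Theorem~4.1, respectively. We
do not discuss their existence theorem or the variants sketched in
their remarks.

\begin{theorem}\label{thm:general}
Let $f(t)=t_+^p$, $p>1$, and $\partial\Omega=\partial\overline\Omega$.
The conclusions of Theorem~\ref{thm:main} hold in each of the following
cases:

i) $(p-1)\big((n-1)\Lambda/\lambda-1\big)<2$;

ii) $(p-1)(n-2)<2$, and the $a^{ij}$ are uniformly continuous near
$\partial\Omega$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $f(t)=t_+^p$ and $\beta=2p/(p-1)$, or let $f(t)=e^{at}$ and
$\beta=2$. Suppose that $u$ and $v$ solve \eqref{eq}, \eqref{blow} in an
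arbitrary bounded domain, and that $d^\beta f(u)$ and $d^\beta f(v)$
stay between two positive constants near $\partial\Omega$. Then
$u\equiv v$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that a crude comparison implies an exact one. This uses
only the linearity of $L$ and the convexity of $f$.

\begin{theorem}\label{thm:tool}
Let $v$ be a subsolution. Suppose there are constants $\delta>0$ and
$C$ such that
\begin{equation}\label{crude}
w\ge\delta v-C\quad\text{in }\Omega
\quad\text{for every large supersolution }w.
\end{equation}
Then $w\ge v$ in $\Omega$ for every large supersolution $w$.
\end{theorem}

\begin{proof}
Let $w$ be a large supersolution and set $Tw:=(1+\delta)w-\delta v$.
Since $w=\frac1{1+\delta}Tw+\frac{\delta}{1+\delta}v$ and $f$ is convex,
\[
L(Tw)\le(1+\delta)f(w)-\delta f(v)\le f(Tw).
\]
By \eqref{crude}, $Tw\ge\delta w-C$, so $Tw$ is again a large
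supersolution. Hence \eqref{crude} applies to every $T^jw$, that is,
\[
v+(1+\delta)^j(w-v)\ge\delta v-C,\qquad j=1,2,\dots
\]
Divide by $(1+\delta)^j$ and let $j\to\infty$ at each point of
$\Omega$.
\end{proof}

It remains to verify \eqref{crude}. We use the Keller--Osserman bound
in the following form; the barrier is the usual one, also used in DKS.

\begin{lemma}\label{lem:upper}
Let $A:=4(\gamma+1)(4\Lambda\gamma+N_0)$. Every subsolution $v$
satisfies
\[
f(v)\le A\,d^{-2}\,v\quad\text{on the set }\{v>t_0\}.
\]
\end{lemma}

\begin{proof}
Suppose this fails at $x_0$, and write $d_0=d(x_0)$. By continuity of
$f$, there is $M\in(t_0,v(x_0))$ with $Ad_0^{-2}M\le f(M)$. By
Lemma~\ref{lem:eta} with $y=x_0$, $r=d_0/2$, $m=-\gamma$, and by
\eqref{growth},
\[
L(M\eta^{-\gamma})\le Ad_0^{-2}M\eta^{-\gamma-2}
\le f(M)\,\eta^{-\gamma p}\le f(M\eta^{-\gamma})
\quad\text{in }B_r(x_0).
\]
Since $M\eta^{-\gamma}$ blows up on $\partial B_r(x_0)$,
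Lemma~\ref{lem:comp} gives $v(x_0)\le M$, a contradiction.
\end{proof}

This bound is just what is needed to build a bounded subsolution from a
bump of height $v(x_0)$ centered outside $\Omega$.

\begin{lemma}\label{lem:lower}
If $\Omega$ satisfies the uniform exterior ball condition, then for
each subsolution $v$ there are $\delta>0$ and $C$ for which
\eqref{crude} holds.
\end{lemma}

\begin{proof}
Fix a bounded smooth function $h\le0$ on $\Omega$ with $Lh\ge f(0)$. If
$f(0)=0$, take $h=0$. In general, take a large positive multiple of
$e^{\sigma x_1}-\sup_\Omega e^{\sigma x_1}$ with
$\sigma>\sqrt K/\lambda$. Fix also $m\ge3$ so large that
\begin{equation}\label{m}
\tfrac49\lambda\delta_1^2\,m(m-1)-N_0(m+1)\ge9A,
\end{equation}
and put $\delta:=2^{-m}$. Let $w$ be any large supersolution.

Consider first a point $x_0$ with $d_0:=d(x_0)<r_1$ and
$M:=v(x_0)>t_0$. The exterior ball condition at a boundary point
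nearest to $x_0$ provides a point $y$ such that
\[
|x_0-y|<2d_0,\qquad |x-y|\ge\delta_1d_0\quad\text{for all }x\in\Omega .
\]
Take $\eta$ with this center $y$ and with $r=3d_0$. The function
$\varphi:=(\eta_+)^m$ belongs to $C^2(\Real^n)$, takes values in
$[0,1]$, and has $\varphi(x_0)\ge(5/9)^m\ge\delta$. By
Lemma~\ref{lem:eta} and \eqref{m}, $L\varphi\ge Ad_0^{-2}\varphi$ in
$\Omega$; outside $B_r(y)$ both sides vanish. Using in turn
Lemma~\ref{lem:upper}, the convexity of $f$, and $h\le0$, we get
\[
L(M\varphi+h)\ge\varphi f(M)+f(0)\ge f(M\varphi)\ge f(M\varphi+h).
\]
Thus $M\varphi+h$ is a bounded subsolution, and Lemma~\ref{lem:comp}
gives
\[
w(x_0)\ge\delta v(x_0)+h(x_0).
\]

At all other points $v\le N_1:=\max\{t_0,\sup_{\{d\ge r_1\}}v\}<\infty$,
while $w\ge h$ because $h$ is itself a bounded subsolution. So
\eqref{crude} holds with $C:=N_1+\sup_\Omega|h|$.
\end{proof}

{\bf Proof of Theorem \ref{thm:main}:} Lemma~\ref{lem:lower} and
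Theorem~\ref{thm:tool} give $v\le w$. If $v$ and $w$ both solve
\eqref{eq}, \eqref{blow}, their roles can be exchanged, so $v\equiv w$.
\qed

\begin{remark}\label{rem:W22}
Theorem~3.2 in the arXiv version of DKS is printed with $W^{2,2}_{loc}$,
although their definition of a solution and their proof require
$W^{2,n}_{loc}$. It must be read with the latter space, since for
$n\ge3$ uniqueness fails in $W^{2,2}_{loc}$ even in a ball. Indeed, let
$b=0$, $c=0$, and let $(a^{ij})$ have eigenvalue $1$ in the radial
direction and $1/(4n-4)$ in the tangential directions. On radial
functions, $Lu=u''+u'/(4r)$. For $s=0,1$, Picard iteration and
continuation give a maximal solution $u_s$ on $[0,R_s)$ of
\[
u(r)=sr^{3/4}+\int_0^rt^{-1/4}\int_0^t\tau^{1/4}e^{u(\tau)}\,d\tau\,dt .
\]
It is increasing, solves $Lu=e^u$ for $r>0$, and satisfies
$u_s\ge2r^2/5$. Lemma~\ref{lem:upper}, applied in unit balls far from
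the origin, excludes $R_s=\infty$. Hence $u_s(R_s|x|)+2\ln R_s$,
$s=0,1$, satisfy $Lu=e^u$ a.e.\ in $B_1$ and blow up on $\partial B_1$.
Both belong to $W^{2,2}_{loc}(B_1)$, as their second derivatives are
$O(|x|^{-5/4})$ near the origin, but only the first is Lipschitz there.
\end{remark}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:rate}}
\label{sec:other}

Both proofs use barriers taken from DKS.

\medskip
{\bf Proof of Theorem \ref{thm:general}:} By Lemma~\ref{lem:upper},
every subsolution is at most $A^{\gamma/2}d^{-\gamma}$. In view of
Theorem~\ref{thm:tool}, it is enough to find $c_1>0$ and $C$ such that
\begin{equation}\label{lowerrate}
w\ge c_1d^{-\gamma}-C\quad\text{in }\Omega
\quad\text{for every large supersolution }w.
\end{equation}
Note that $w\ge0$, since $0$ is a subsolution.

Fix $x_0\in\Omega$. As $\partial\Omega=\partial\overline\Omega$, there
is $y\notin\overline\Omega$ with $|x_0-y|<2d(x_0)$. Put
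$\rho(x):=|S(x-y)|$, where $S=I$ in case i) and
$S=(a^{ij}(x_0))^{-1/2}$ in case ii). Then $\rho$ is comparable to
$|x-y|$; here and below, constants do not depend on $x_0$, $y$, or $w$.
The Hessian of $|x|^{-\gamma}$ has the eigenvalue
$\gamma(\gamma+1)|x|^{-\gamma-2}$ once and $-\gamma|x|^{-\gamma-2}$ with
multiplicity $n-1$. Therefore
\begin{align*}
a^{ij}(x)D_{ij}\rho^{-\gamma}
&\ge\gamma\big((\gamma+1)\lambda-(n-1)\Lambda\big)\rho^{-\gamma-2}
&&\text{in case i)},\\
a^{ij}(x_0)D_{ij}\rho^{-\gamma}
&=\gamma(\gamma+2-n)\rho^{-\gamma-2}&&\text{in case ii)}.
\end{align*}
In each case the constant on the right is positive by hypothesis. Call
it $2\kappa$.

Let $G:=\{x\in\Omega:\rho(x)<R\}$ with $0<R\le1$, and suppose
$x_0\in G$. In $G$, the lower order terms of $L\rho^{-\gamma}$ are
$O(R)\rho^{-\gamma-2}$, and $D^2\rho^{-\gamma}=O(\rho^{-\gamma-2})$.
Moreover, every point of $G$ lies within $O(R)$ of $x_0$ and of
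$\partial\Omega$. In case ii), it follows that
$a^{ij}-a^{ij}(x_0)\to0$ uniformly on $G$ as $R\to0$. We can thus fix
$R$ so that $L\rho^{-\gamma}\ge\kappa\rho^{-\gamma-2}$ in $G$. Then
$\psi:=\kappa^{\gamma/2}(\rho^{-\gamma}-R^{-\gamma})$ satisfies
\[
L\psi\ge(\kappa^{\gamma/2}\rho^{-\gamma})^p\ge\psi^p\quad\text{in }G .
\]
It is bounded in $G$ and vanishes on $\Omega\cap\partial G$, so
$w(x_0)\ge\psi(x_0)$ by Lemma~\ref{lem:comp}. If $x_0\notin G$, the same
inequality holds because $\psi(x_0)\le0$. Since $\rho(x_0)$ is at most a
constant times $d(x_0)$, this proves \eqref{lowerrate}. \qed

\medskip
{\bf Proof of Theorem \ref{thm:rate}:} One application of the quadratic
barrier of DKS is enough, provided it is made near the extremal level.
For $f(t)=t_+^p$, put $g:=u\ge0$ and $\kappa:=p-1$. For $f(t)=e^{at}$,
put $g:=1$ and $\kappa:=a$. From $(1+s)^p\ge1+ps$ and $e^{as}\ge1+as$ we
obtain
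\begin{equation}\label{strict}
L(u+sg)\le f(u+sg)-\kappa sf(u),\qquad s>0 .
\end{equation}
By hypothesis, $0<g=O(d^{2-\beta})$ near $\partial\Omega$, and
$k:=\limsup_{d\to0}(v-u)/g$ is finite.

Suppose $k>0$, and let $s=k-\varepsilon$ with $0<\varepsilon<k/2$.
Whenever $r:=d(x_0)/2$ is small enough, we have
\[
v-u-sg\le2\varepsilon g\le N\varepsilon r^{2-\beta},\qquad
\kappa sf(u)\ge N^{-1}r^{-\beta}\quad\text{on }\overline{B_r(x_0)},
\]
with $N$ independent of $\varepsilon$ and $x_0$. If also $r\le1$, the
function $q:=N\varepsilon r^{-\beta}|x-x_0|^2$ satisfies
$Lq\le2(n\Lambda+\sqrt K)N\varepsilon r^{-\beta}$ in $B_r(x_0)$. Fix
$\varepsilon$ so small that this is at most $N^{-1}r^{-\beta}$. By
\eqref{strict}, $u+sg+q$ is a supersolution in $B_r(x_0)$, and it is at
least $v$ on $\partial B_r(x_0)$. Lemma~\ref{lem:comp} gives
$v(x_0)\le(u+sg)(x_0)$ for all $x_0$ near $\partial\Omega$. Thus
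$k\le s$, which is false.

So $k\le0$. For every $s>0$ we then have $v\le u+sg$ near
$\partial\Omega$, and hence in $\Omega$ by \eqref{strict} and
Lemma~\ref{lem:comp}. Letting $s\to0$ gives $v\le u$, and the reverse
inequality follows by symmetry. \qed

\end{document}
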